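# The Cairo–Grossi–Rizzi Tradeoff Is Optimal for Combinatorial Radius Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairo, Grossi and Rizzi approximate the radius and diameter of an undirected graph within a factor $2-2^{1-k}$ in $\tilde O(mn^{1/k})$ time, up to an additive error of one edge weight. The known lower bounds leave room for the ratio $2-1/k$ for diameter, and even for a near-linear time $3/2$-approximation of radius.

We show that for radius the exponential dependence on $k$ is necessary. Unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm, the optimal time for a combinatorial almost-$(2-\varepsilon)$-approximation in unweighted undirected graphs is $m^{1+\Theta(1/\log(1/\varepsilon))}$.

For diameter we show that the additive error is necessary. In undirected graphs with constant integer weights, every combinatorial algorithm with any ratio below $2$ needs $m^{1+c}$ time for an absolute constant $c>0$, unless diameter $2$ can be recognized combinatorially in truly subcubic time.

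## 1 Introduction

The diameter and the radius of a graph are the largest and the smallest eccentricity of a vertex. In an undirected graph, one search approximates both within a factor $2$. Ratio $3/2$ is achievable in $\tilde O(m^{3/2})$ time [ACIM99, RV13, CLRSTV14]. Between these points lies the scheme of Cairo, Grossi and Rizzi (CGR) [CGR16]. It achieves ratio $2-2^{1-k}$ in $\tilde O(mn^{1/k})$ time, with additive error at most the largest edge weight. Kirkpatrick, Roditty, Qi and Vassilevska Williams [KRQV26] recently derandomized the scheme for both parameters.

The lower bounds have a different shape. Under the Strong Exponential Time Hypothesis (SETH), beating $2-1/k$ for diameter takes $m^{1+1/(k-1)-o(1)}$ time [DLV21]. Li [Li21] showed that SETH cannot give more unless a nondeterministic variant of it fails. For radius, beating $3/2$ takes $m^{2-o(1)}$ time under the Hitting Set conjecture [AVW16], and to our knowledge no superlinear bound is known for ratios close to $2$.

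> *Question 1: Must the ratio approach 2 exponentially fast as the running time approaches linear?*

At ratio $3/2$ the additive error can be removed [CLRSTV14, KRQV26].

> *Question 2: Can it be removed from the whole scheme?*

### 1.1 Our results

We study both questions for *combinatorial* algorithms, in the usual informal sense of algorithms that avoid fast matrix multiplication. All the algorithms above are combinatorial. The *BMM hypothesis* says that Boolean matrix multiplication has no combinatorial $O(n^{3-\delta})$ time algorithm for any $\delta>0$. It is equivalent to the same statement about triangle detection [VW18].

**Theorem 1.1** (from Theorem 4.1 in the body). *There is an absolute constant $c>0$ for which the following holds under the BMM hypothesis. For every $0<\varepsilon\le 1/2$, no combinatorial $O(m^{1+c/\log(1/\varepsilon)})$ time algorithm outputs, for each unweighted undirected graph of radius $R$, an estimate with $R\le\tilde R\le(2-\varepsilon)R+1/\varepsilon$.*

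CGR computes such an estimate in $\tilde O(m^{1+1/\log_2(1/\varepsilon)})$ time. Hence the best combinatorial ratio in time $m^{1+1/k}$ is $2-2^{-\Theta(k)}$.

**Theorem 1.2** (Theorem 5.1 in the body). *There are absolute constants $D$ and $c>0$ with the following property. Suppose a combinatorial $O(m^{1+c})$ time algorithm distinguishes diameter at most $D$ from diameter at least $2D$ in undirected graphs with weights in $\{1,\dots,2D\}$. Then a combinatorial truly subcubic algorithm decides whether an unweighted graph has diameter at most $2$.*

No such subcubic algorithm is known, and the question of computing the diameter without matrix multiplication goes back at least to [ACIM99]. If none exists, then for large $k$ no combinatorial algorithm achieves ratio $2-1/k$ in $m^{1+1/k}$ time on weighted undirected graphs.

The results have three limitations.

- Fast matrix multiplication solves both source problems, so we prove nothing about general algorithms. The hypotheses usually used to lift this restriction were recently refuted [AV26, Fis26].
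- The tradeoff for unweighted diameter remains open.
- Our constants are tiny, so we say nothing about particular ratios such as $5/3$.

### 1.2 Techniques

The main part of each graph consists of vectors indexed by potential solutions, with $\ell_\infty$ edge lengths. Each coordinate then gives a lower bound on distances. We attach *tunnels*, in which a coordinate can change faster than this, but only if its solution exists. A tunnel serves many solutions with the same edges, which makes the graph smaller than the cost of brute force.

In an unweighted graph, every vertex on a path to a potential center needs its own paths to all other potential centers. We close the graph under this requirement while each vertex remembers only $O(\log D)$ earlier destinations, almost all of them very coarsely. This is the source of the logarithm in Theorem 1.1.

Both reductions are deterministic. Each output edge is either always present or a copy of one input edge.

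**Related work.** Forgetting the origin of a path while learning its destination is the principle behind [BRSVW21, DLV21]. Joining copies of a graph at its potential centers is a familiar device in radius lower bounds; see, e.g., [ACK16]. Layered reductions from cliques to distances between given pairs appear in [DJVW22], and high girth is used for hardness of approximation in [ABKZ22]. Our girth construction is a form of the Magnus embedding [Mag35], in the spirit of [LU95]. Separating paths by running them along straight lines in a grid is the idea of Ruzsa–Szemerédi graphs [RS78, AMS12]. Abboud et al. [ADLV23] suggested using $\forall\exists$ problems to get around Li's barrier, as Theorem 1.2 does.

## 2 Preliminaries

We write $\operatorname{med}$ for the median of three numbers and $\|\cdot\|$ for the $\ell_\infty$ norm. A function on some of the vertices of a graph is *Lipschitz* if its values differ by at most the graph distance. Fields have characteristic $2$, and we pad sizes to powers of two. A *box of side $Q$* in $[S]^h$ is a product of $h$ sets of size $Q$.

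Fix a finite field $\mathbb F$, an integer $g$, and an alphabet with a symmetric irreflexive relation called *linked*. A nonempty word is *admissible* if it has length at most $g$ and consecutive letters are linked. A *point* is a map $x$ from admissible words to $\mathbb F$, extended by $x(\emptyset)=1$. Its *coordinate* $x[a]$ is its restriction to words ending in $a$.

The *move* $(a,\lambda)$ adds $\lambda x(w)$ to $x(wa)$ for every admissible $wa$. It changes only $x[a]$, by an amount that depends only on $\lambda$ and on the coordinates linked to $a$.

**Lemma 2.1.** *Take at most $g$ nonzero moves, such that between any two moves with the same letter there is a move with a letter linked to it. This sequence changes $x[a]$ for every letter $a$ that occurs in it.*

*Proof.* For a word $v$, let $c(v)$ be the sum, over the occurrences of $v$ as a subsequence, of the product of their $\lambda$'s. The sequence adds $\sum x(v')c(v'')$ to $x(v)$, summed over $v=v'v''$ with $v''\ne\emptyset$.

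A longest admissible subsequence ending in $a$ occurs only once. Otherwise two occurrences match some letter at times $\tau<\tau'$. We could follow the first up to $\tau$, insert a linked letter, and follow the second from $\tau'$, obtaining a longer one.

So $c(v)\neq0$ for some admissible $v$ ending in $a$. For a shortest such $v$, the value $x(v)$ changes by exactly $c(v)$. ∎

**Lemma 2.2.** *For constants $h,b$ and any power of two $Q$, there are $S=Q^{O(1)}$ and $b$ partitions of $[S]^h$ into boxes of side $Q$, called lines of types $1,\dots,b$, with no cycle of at most $20$ lines. For each type $a$ there is also a map $\chi_a:[S]^h\to[Q]$ that is constant on lines of other types, and is a bijective function of the first component on each line of type $a$.*

*Proof.* Use $|\mathbb F|=Q$, $g=20h$, and letters $(a,i)\in[b]\times[h]$, linked when their types $a$ differ. Store the coordinates $(\cdot,i)$ in component $i$. The lines of type $a$ are the orbits of the moves of type $a$, and these are boxes. Lemma 2.1 excludes short cycles. Let $\chi_a(x)$ be the value of $x$ on the one-letter word $(a,1)$. ∎

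We call the elements of this structure *cells*. Two cells on a common line are *neighbors*. The *$ab$-cells of $y$* are those reached from $y$ by a step along a line of type $a$ and then a step along a line of type $b$, and likewise for other words. The *branch $a$ at $y$* consists of the cells reached by at most three steps on distinct lines, the first of type $a$.

We also need a layered graph, the *template*. Take the letters $\mathbb Z_R$, linked unless they differ by $0$ or $\pm1$, and take $g=R$. The vertices of layer $t$ are the orbits of the letters $t-1,t$. The edges of *stage* $t$ are the orbits of the letter $t$, each joining the vertices of layers $t$ and $t+1$ that contain it. Every point thus defines a left-to-right path, and each edge is shared by $|\mathbb F|$ points.

**Lemma 2.3.** *Let $e_1,\dots,e_s$ be a non-backtracking walk in the template with $s\le R/2$. There are points $x^i\in e_i$ such that $x^{i+1}$ arises from $x^i$ by one move, whose letter belongs to the vertex between the two edges. If $x^i[a]=x^{i'}[a]$, then all moves with letter $a$ between them are zero. The template has girth at least $R/2$.*

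*Proof.* At each vertex, use the letter other than that of $e_{i+1}$. Exactly one move with this letter leads into $e_{i+1}$, and it is nonzero if the walk turns around there.

Letter $a$ is used when the walk leaves layer $a+1$ to the right or layer $a$ to the left. Before $a$ is used again, the walk must turn with a letter at least $a+2$ or at most $a-2$. That letter is linked to $a$, because the walk is short. So Lemma 2.1 applies to the nonzero moves of every subwalk.

A cycle has turns with two different letters. Going around a short cycle would therefore change two coordinates, whereas points of one edge differ in at most one. ∎

## 3 Tunnels

Let $\Sigma=[S]^h$ be a set of *indices* and $Z$ a set of witnesses. Suppose we have $h$ tests on pairs $(\sigma,z)$, where test $i$ ignores component $i$ of $\sigma$. Call $\sigma$ *good* if some $z$ passes all the tests.

In the *triangle setting*, $h=3$ and we have a tripartite graph with each part identified with $[S]\times[n/S]$. Here $Z=[n/S]^3$, so $(\sigma,z)$ names a vertex in each part. Test $i$ checks the edge that avoids part $i$.

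A *tunnel of length $\ell$ and ratio $C$* for a box $L$ is an unweighted undirected graph with distinguished *ports*. Each port has an integer *clock* $t\in[0,\ell]$ and, for each $\sigma\in L$, an integer *progress* $\phi_\sigma\in[0,C\ell]$. The clock must be Lipschitz.

- An *entrance* for $\sigma$ is a port with $t=\phi_\sigma=0$.
- An *exit* for $\sigma$ is a port with $t=\ell$ and $\phi_\sigma=C\ell$.
- The tunnel is *open* for $\sigma$ if some entrance is within distance $\ell$ of some exit.
- It is *closed* for $\sigma$ if $\phi_\sigma$ is Lipschitz.

Our two constructions share the following conventions. They use the template over the largest field for which there are at most $Q$ points, where $Q$ is the side of $L$. Thus $|\mathbb F|=Q^{\Omega(1)}$. To *store* some coordinates in side $i$, we split that side into pieces identified with the values of those coordinates. We treat the resulting sub-boxes separately, setting $\phi_\sigma=0$ for the sub-boxes that do not contain $\sigma$.

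Each tunnel has a layered *core* of total length at most $\ell-2w$. Every core vertex is joined to a port of its layer by a private path of length $w$. In the last layer we lengthen these paths so that a left-to-right trip between ports has length exactly $\ell$. The clock of a port is the length of the core up to its layer, except that it is $\ell$ in the last layer. This clock is Lipschitz.

Ports, clocks and progress values will not depend on the input, and the construction time is near-linear in the stated size bounds.

**Lemma 3.1 (short tunnels).** *Let $h,C$ be constants, let $w=Ch$, and let $\ell\ge4w$ be constant. For some $\gamma>0$, every box $L$ of side $Q$ has a tunnel of length $\ell$ and ratio $C$ with $O(|L|)$ ports and $O(|L||Z|Q^{-\gamma})$ edges. Every vertex is within $w$ of a port. The tunnel is open for good indices and closed for all others.*

*Proof.* Let $T$ consist of $\ell-2w$ stages of the template, where $R>4C\ell$ is a multiple of $h$. Store letter $a$ in side $a\bmod h$. For each $z\in Z$ the core has a copy of $T$, keeping the edges of stage $t$ that pass test $t\bmod h$. This is well defined, since the test ignores the coordinate that varies on the edge. The ports are the vertices of $T$.

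Give the edges of $\sigma$'s path in $T$ length $2C$. Let $\phi_\sigma$ be the resulting distance from the start of that path, truncated at $C\ell$. By the girth bound, the end of the path is an exit. So the tunnel is open for good $\sigma$.

Suppose $\sigma$ is not good. A path of length $s\le C\ell$ in one copy meets $\sigma$'s path in at most one subpath. This subpath has fewer than $h$ edges, since otherwise all tests would pass. So $\phi_\sigma$ changes by at most $s+2Ch=s+2w$. ∎

The girth in this lemma grows with $\ell$, which is too costly for long tunnels. The next lemma uses constant girth and a grid.

**Lemma 3.2 (long tunnels).** *There are absolute constants $\gamma,K>0$ such that the following holds in the triangle setting. If $\ell\ge K$ and $Q^{K\log\ell}\le n/S$, then every box $L$ of side $Q$ has a tunnel of length $\ell$ and ratio $4$ with $Q^{O(\log\ell)}$ ports and $O(\ell^2|L||Z|Q^{-\gamma})$ edges. Every vertex is within $K$ of a port. The tunnel is open for good indices. If there is no triangle, it is closed for all indices.*

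*Proof.* Let $R=10^5$ and $w=1700$. Stages and letters have periodic roles $1,2,3,1,\mathrm{step}$. Step edges are paths of length $100$, and the core has $\lfloor(\ell-2w)/104\rfloor$ periods.

Store the coordinates of role $i$, jointly called $\xi_i$, in side $i$. Assign to the values of $\xi_i$ vectors $v(\xi_i)\in\{\pm1\}^d$ whose pairwise inner products have magnitude at most $d/200$. By Hoeffding's inequality, a greedy choice works with $d=O(\log|\mathbb F|)$. Choose $M=\Theta(\ell)$ with $(1+2\ell/M)^{3d}\le|\mathbb F|^{1/2}$.

Use the second component of a vertex in part $i$ to store a grid point $y_i\in[M]^d$. In part $1$, also store the coordinates of the step letters there. A triple of vertices is now a tuple $(x,y_1,y_2,y_3,z)$, where $x$ is a point and $z$ is the remaining data.

A core vertex consists of a template vertex, a value $z$, and positions $p_1,p_2,p_3\in\{1-\ell,\dots,M+\ell\}^d$. Let $\nu$ be the number of step stages before its layer. Core edges lie over template edges and keep $z$ fixed.

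- A step edge adds $v(\xi_i)$ to each $p_i$.
- An edge of role $i$ keeps the positions. For each $i'\ne i$ it determines $y_{i'}=p_{i'}-\nu v(\xi_{i'})$, and hence a vertex of part $i'$. It is present if these two vertices exist and are adjacent.

Each stage has at most a $|\mathbb F|^{-1/2}$ fraction as many edges as there are triples. For an index $\sigma$ with coordinates $\xi_i^\sigma$, put
$$F_\sigma=\frac{180}{d}\sum_i\langle v(\xi_i^\sigma),p_i\rangle-90\nu .$$
Take one copy of the construction for each of the $O(\ell)$ possible values $o$ of $\lfloor F_\sigma\rfloor$. A port is specified by $o$, a layer and the three positions. Set $\phi_\sigma=\operatorname{med}(0,\lfloor F_\sigma\rfloor-o,4\ell)$.

A triangle with index $\sigma$ gives a path on which $F_\sigma$ grows by $450$ per period. For large $\ell$ this totals at least $4\ell$, so the tunnel is open for $\sigma$.

Now suppose there is no triangle. Take a core path with at most $R/2$ edges, counting a step as one edge, and apply Lemma 2.3 to its projection. Say that part $i$ is *right* at an edge if $\xi_i=\xi_i^\sigma$ there. These edges form an interval. So the path splits into at most seven pieces, each with a fixed set of right parts.

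In a piece with at most one right part, each step changes $F_\sigma$ by at most $93$.

Suppose two parts $i,i'$ are right in a piece. We claim that its steps all belong to one stage. Otherwise it contains a subpath crossing the four other stages of a period. On a minimal such subpath the positions and step coordinates are constant, and hence so are the vertices of parts $i$ and $i'$. An edge of the third role shows that these two vertices are adjacent. The roles $i,i'$ occupy consecutive stages, and the subpath passes directly from one to the other by a zero move. Those two edges see the same third vertex, which completes a triangle. This proves the claim.

The steps of such a piece therefore alternate in direction. Together they change $F_\sigma$ by at most $450$, plus at most $1$ per step.

Cutting an arbitrary core path of length $s$ into short ones, we get
$$|\Delta F_\sigma|\le0.93s+3200(2s/R+1)\le s+2w-1 .$$
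Thus $\phi_\sigma$ is Lipschitz. ∎

## 4 Tight Hardness of $(2-\varepsilon)$-Radius Approximation

**Theorem 4.1.** *There are absolute constants $c_0,c_1>0$ such that the following holds for every sufficiently large power of two $u$ and $D=100u$. From an $n$-vertex graph one can construct, in $O(n^{3-c_1/\log D})$ time, an unweighted undirected graph. Its radius is at most $D+c_0$ if the input has a triangle, and at least $2D$ otherwise.*

Theorem 1.1 follows by taking $D=\Theta(\varepsilon^{-2})$.

In this section each edge has length $1/u$, so that $D$ becomes $100$. All entries and times are multiples of $1/u$. Factors that depend only on $u$ are treated as constants, but constants in exponents are absolute. The parameters $q$ and $Q$ are fixed at the end.

### 4.1 Vectors, chutes and bridges

A *vector* is a map $\Sigma\to[-100,100]$. Its *shrink* $x_s$ moves every entry toward $0$ by $s$, stopping at $0$. Two vectors are *compatible* if they nowhere have opposite signs. Their *join* $x\sqcup y$ then takes the entry of larger magnitude.

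If $\|x-y\|\le T$, the *segment* from $x$ to $y$ is $\theta\mapsto x_\theta\sqcup y_{T-\theta}$, for $0\le\theta\le T$. Each of its entries is the number nearest to $0$ that is within $\theta$ of the entry of $x$ and within $T-\theta$ of that of $y$. So the segment moves at speed at most $1$ and depends on its ends in a $1$-Lipschitz way.

**Indices.** Choose scales $\ell_1<\dots<\ell_k=7$ with consecutive ratios in $[1.1,1.2]$, where $u\ell_1$ is a large constant. Then $k=\Theta(\log u)$. Let $j(h)$ be the largest $j$ with $5\ell_j\le h$. For $5\ell_1\le h\le42$ we have $h\le6\ell_{j(h)}$.

Let $\Sigma=\Omega\times\Lambda$. The cell set $\Lambda$ comes from Lemma 2.2, with three components, side $Q$ and $6000$ types. An element $\omega\in\Omega$ is a tuple of $k$ *blocks* $\omega_j\in(\mathbb F_q^3)^3$. Thus $\Sigma$ has the form $[S]^3$.

Fix a large constant times $k$ directions $e=(1,\zeta,\zeta^2)\in\mathbb F_q^3$. A *flat* is a set $p+(\mathbb F_qe)^3$. Any three directions are linearly independent, so:

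> (∗) Any flat meets at most two of the flats through $p$ in a point other than $p$.

A *$j$-flat* in $\Omega$ lets block $j$ range over a flat and fixes the other blocks. It is a box of side $q$.

For $g:\Omega\to[0,100]$, the *anchor* $A(g,\lambda)$ equals $g$ on the cell $\lambda$, equals $g_{66}$ on its neighbors, and is $0$ elsewhere. Let $p^\omega(\omega)=100$. For $\omega'\neq\omega$ let $p^\omega(\omega')=100-6\ell_j$, where $j$ is the last block in which they differ. The *candidate* for $\sigma=(\omega,\lambda)$ is $c^\sigma=A(p^\omega,\lambda)$.

**Chutes.** For every $j$-flat $F$ and cell $\lambda$, a *chute* is a long tunnel of length $2\ell_j$ for $F\times\{\lambda\}$. A port gets the vector $A(\max(g,0),\lambda)$, where
$$g=\max_{\omega\in F}\,(p^\omega-s_\omega),\qquad s_\omega=3\ell_j+\max\bigl(2\ell_j-t,\ 8\ell_j-\phi_{(\omega,\lambda)}\bigr).$$
At an entrance for $(\omega,\lambda)$, all shifts are at least $5\ell_j$, and $s_\omega=11\ell_j$. At an exit, all shifts are at least $s_\omega=3\ell_j$. So an exit is within $3\ell_j$ of the candidate in norm.

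A *profile* is a function $\max(0,g-s,p^\omega-s')$ of norm at most $100$, with $g$ as above and $\omega\in F$. There are $q^{O(k)}$ profiles, independently of $Q$. If such a function has norm at most $6\ell_j$ and is positive at $\omega'$, then $\omega'$ agrees in block $j$ with an element of $F$. Hence:

> (∗∗) For each profile $\alpha$ and each $j$, one flat contains block $j$ of the support of every $\alpha_s$ with $\|\alpha_s\|\le6\ell_j$.

**Bridges.** A *bridge* is a short tunnel of ratio $200$ for $\{\omega\}\times L$, where $L$ is a line. We subdivide its edges so that its length is $1$. We choose the constant in Lemma 3.1 so that every vertex is then within $1/2$ of a port.

We build the three kinds of bridge below for all $\omega$ and $L$, all profiles $\alpha,\beta$, all types $a\ne b$, and all sets $J$ of at most $100$ further types. The table gives the vector of a port at and around each $y\in L$, and all other entries are $0$. Here $t$ is the start time plus the clock, and $\psi=\operatorname{med}(t,\phi_{(\omega,y)},t+G)$.

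| kind | type of $L$ | start | $G$ | on $y$ | around $y$ |
|---|---|---|---|---|---|
| early | $b$ | 36 | 50 | $-\alpha_\psi$ | $a$-cells: $\beta_{150-\psi}$; $ab$-cells: $-\alpha_{89}$; neighbors of a type in $J$: $-\alpha_{\Vert\alpha\Vert-63+t}$ |
| late | $a$ | 63 | 50 | $\beta_{150-\psi}$ | $b$-cells: $-\alpha_\psi$; $ba$-cells: $\beta_{89}$ |
| single | $a$ | 63 | 65 | $\beta_{165-\psi}-\alpha'_\psi$ | $b$-cells: $-\alpha_\psi$ |

Early bridges require $\|\alpha\|>65$. In the last row, $\alpha'=\alpha$ if $\|\alpha\|\le65$ and $\alpha'=0$ otherwise, so one of the two terms always vanishes.

Every chute and bridge has a *mirror* copy with negated vectors. Each entry of a port vector is a $1$-Lipschitz function of the clock and the progress values.

### 4.2 States

A *state* is a list of compatible vectors, called *tokens*, and it represents their join. To shrink a state, we shrink its tokens and discard those that vanish. There are two kinds of token.

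A *full token* is, up to sign, a shrink of one of the following: an anchor, a port vector, an inflated bridge port, or the positive part of one of these. To *inflate* by $d\le1/2$ is to increase every nonzero magnitude by $d$.

A *cheap token* is a multiple of the indicator of a set $E(j_0,F,\omega,B)$. Here $F\ni\omega$ is a $j$-flat with $j_0\le j\le j_0+28$, and $B\subseteq\Sigma$. The set consists of all $(\omega',\mu)\notin B$ such that $\omega'$ agrees with some element of $F\setminus\{\omega\}$ in blocks $j_0,\dots,\min(k,j_0+28)$. For a given $B$ there are only $q^{O(1)}$ such sets.

The *envelope* of a bridge is the entrywise minimum of $0$ and all its port vectors. A *cloud* of the bridge is built from the empty list by repeating the following operation: shrink by some $\theta\le1/2$, then append a compatible token $\pm\theta\mathbf 1_E$ with $j_0=j(3)$. For the sign $+$, the set $B$ is the support of the envelope. For the sign $-$, it is the support of the mirror's envelope. Clouds are thus compatible with all ports of the bridge.

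A token created with parameter $\theta_i$ survives only if
$$\theta_i>\sum_{i'>i}\theta_{i'}.\tag{1}$$
So a cloud has $O(k)$ tokens, and a bridge has $q^{O(k)}$ clouds, independently of $Q$.

The *initial states* are the candidates, the port vectors, and the *cloud states*. A cloud state is an inflated bridge port together with a cloud of that bridge. We close this set under negation, shrinking, and the routes defined below.

For a state with vector $x$, write $H=\|x\|$ and $\rho=100-H$.

**Lemma 4.2.** *Every state in the closure has the following properties.*

1. *Entries with the same $\omega$ on neighboring cells differ by at most $66$.*
2. *If $H>63$, one of the following holds.*
   - *(a) $x=\pm y\sqcup x'$ with $\|x'\|\le\rho$ and $y\geq 0$. For some cell $\mu$ and some profile $\alpha$ of norm $H$, we have $y=\alpha$ on $\mu$, $y\le\alpha_{H-63}$ on its neighbors, and $y=0$ elsewhere.*
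   - *(b) $H\le65$. The entries of magnitude above $38$ have one sign and lie on one line, and their magnitudes are bounded by a profile $\alpha$ of norm at most $65$.*
3. *There are at most $50$ full tokens and $O(k)$ cheap tokens.*
4. *For $j\in\{j(\rho),j(\min(\rho,3))\}$, each cheap token has norm at most $\min(1,\ell_j)$, and block $j$ of its support lies in one flat.*

We first construct routes from states that have these properties, and then prove the lemma by induction.

### 4.3 Routes

Fix such a state with $\rho\ge5\ell_1$, and fix $\sigma=(\omega,\lambda)$. A *route* is a sequence of segments and tunnels, of total length $100$, from $x$ to $c^\sigma$. We define one for every choice of entrances and exits for $\sigma$, so the closure does not depend on the input.

The *depth* of a cell is the largest magnitude of a negative entry on it. We distinguish three cases.

- **Case 1:** $\lambda$ has depth at most $6\ell_{j(\rho)}$, and its neighbors have depth at most $65$.
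- **Case 2:** Case 1 fails, and $\lambda$ has depth at most $65$.
- **Case 3:** $\lambda$ has depth above $65$.

Let $j_0=j(\min(\rho,3))$. Put $j=j(\rho)$ in Case 1 and $j=j_0$ otherwise, and let $\delta=5\ell_j\le\rho$. A cell is *quiet* if its depth is at most $6\ell_j$.

For a cloud state, we make all choices in this subsection as if the envelope were one more full token.

**The end of the route.** By (∗∗) and properties 3 and 4, the negative entries on quiet cells have block $j$ in a union of $O(k)$ flats. The same holds for the supports of the cheap tokens. By (∗), there is a $j$-flat $F\ni\omega$ such that block $j$ of $F\setminus\{\omega\}$ avoids all these flats.

Let $z$ be an entrance for $\sigma$ in the chute of $F\times\{\lambda\}$. The route ends by going from $z$ through the chute and then to $c^\sigma$, which takes time $\delta$.

Write $z=A(\beta_\delta,\lambda)$, where the profile $\beta$ is obtained by reducing all shifts by $\delta$. Then
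$$\beta(\omega')-x(\omega',\mu)\le100\quad\text{on every quiet cell }\mu.\tag{2}$$
Indeed, if $\omega'$ agrees in block $j$ with an element of $F\setminus\{\omega\}$, then $x(\omega',\mu)\ge0$. Otherwise $\beta(\omega')\le100-6\ell_j$.

It remains to reach $z$ in time $100-\delta$.

**Free types.** A type is *free* if its branch at $\lambda$ meets no full token, except possibly anchors centered at $\lambda$. Any other anchor meets at most one branch.

A bridge token is supported on a tree of lines with diameter at most $5$ and at most $102$ types. If it meets two branches, then by Lemma 2.2 the tree contains the first line of each. So it meets at most $102$ branches. Since $51\cdot102<5998$, there are at least three free types.

**Case 1.** We have $\|x-z\|\le100-\delta$. On $\lambda$ this follows from (2) and $H\le100-\delta$. On its neighbors, $z\le34-\delta$ and $x\ge-65$. Elsewhere $z=0$. We follow the segment from $x$ to $z$.

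**Case 2.** We first find a type $b$ and a profile $\alpha$ of norm at most $\max(H,65)$ with the following property. The vector $x$ is within $63$ of the vector that equals $-\alpha'_{63}$ on $\lambda$, equals $-\alpha_{63}$ on the $b$-cells of $\lambda$, and is $0$ elsewhere.

- If $H\le63$, take $\alpha=0$.
- Under 2(a), the failure of Case 1 forces the sign to be negative and $\mu$ to be $\lambda$ or a neighbor. Take the profile of 2(a) and a line containing both cells. If $\mu=\lambda$, then $H\le65$ and $\alpha'=\alpha$. Positive entries do no harm, since $\rho+\|\alpha_{63}\|=37$.
- Under 2(b), the depth of $\lambda$ exceeds $42$. So the line of 2(b) is negative and contains $\lambda$. Take that line and its profile.

The last item also covers depth that comes from an envelope, because an envelope is deeper than $42$ only on the line of its bridge.

No anchor token centered at $\lambda$ has norm above $66$, as that would put us in Case 1 or Case 3. So a free branch $a\ne b$ meets only cheap tokens, and its cells are quiet.

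Take the single bridge with these parameters. Its entrance is within $63$ of $x$. Outside branch $a$ this is the property just established. On the $a$-cells the entrance lies between $-2$ and $\beta_{37}$, and we use (2). On the $ab$-cells its magnitude is at most $37$. We reach the exit at time $64$.

**Case 3.** Property 2(a) holds with a negative sign, $\mu=\lambda$ and $\rho<35$. Let $J$ be the set of types of those neighbors of $\lambda$ on which $|x|$ exceeds $36$. The entries of magnitude above $36$ of a full token lie on a tree with at most two types, so $|J|\le100$. Choose free types $a\ne b$. They are not in $J$.

Let $v$ be an entrance of the early bridge with these parameters. We check that $\|x-v\|\le36$.

- On $\lambda$ we have $v=-\alpha_{36}$, and 2(a) applies.
- On a neighbor, $v=-\alpha_s$ for some $s\ge36$. Where $v<0$, property 1 gives $x\le66-\alpha$, so $x-v\le30$. Where $v=0$ we have $x\le\rho$.
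- In the other direction, $x\ge-36$ on neighbors of types outside $J$. For types in $J$, we have $x\ge-\max(\alpha_{H-63},\rho)$ and $v=-\alpha_{H-27}$.
- On the $ba$-cells, $0\le v\le\beta_{64}$, and we use (2).
- On the remaining cells of branches $a$ and $b$, we have $|v|\le27$ and $|x|\le1$. Everywhere else $v=0$ and $|x|\le\rho$.

The exit of the early bridge is within $26$ of the entrance of the late bridge with the same parameters, as the next table shows. Intervals give the possible shifts.

| cells | $\lambda$ | $a$ | $b$ | $ab$ | $ba$ |
|---|---|---|---|---|---|
| early exit | $-\alpha_{87}$ | $\beta_{63}$ | $-\alpha_{[37,87]}$ | $-\alpha_{89}$ | $\beta_{[63,113]}$ |
| late entrance | $\beta_{87}$ | $\beta_{[37,87]}$ | $-\alpha_{63}$ | $-\alpha_{[63,113]}$ | $\beta_{89}$ |

On all other cells one vector vanishes and the other has magnitude at most $26$. We reach the late exit at time $36+1+26+1=64$.

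**From the exit to $z$.** In Cases 2 and 3 we have $\delta\le3$, and the exit is within $36-\delta$ of $z$.

- On $\lambda$ the exit equals $\beta_{36}$.
- On neighbors of $\lambda$ it lies between $-1$ and $\beta_{36}$, while $z=\beta_{66+\delta}$.
- Elsewhere its magnitude is at most $\max(11,\|\alpha\|-64)\le36-\delta$.

**Making the start cheap.** Let the first segment go from $x$ to $v$ in time $T$, and put $v^\theta=v_{T-\theta}$. The formulas above give two facts.

- (F1) We have $|v^\theta|\le\theta$, except on the line of an early bridge. There $-\alpha_{72-\theta}\le v^\theta\le0$.
- (F2) For $\theta\le3$, the positive part of $v^\theta$ lies on quiet cells and is at most $\beta_{100-\theta}$. Its negative part is dominated by that of $x_\theta$.

The last assertion is nontrivial only in Case 3. There it follows from $x\le66-\alpha$ and $72-\theta\ge66+\theta$.

Let $r=\ell_{j_0}$, so that $\min(\rho,3)/6\le r\le\min(\rho,3)/5$. Let $E=E(j_0,F,\omega,B)$, where $B$ is the set on which some full token is negative. Then $x\ge0$ on $E$. We replace the first segment by
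$$x_\theta\ \sqcup\ v^\theta\ \sqcup\ \max\bigl(0,\min(\theta,2r-\theta)\bigr)\mathbf 1_E .$$
By (F2) the three terms are compatible, so this path also has speed at most $1$.

The state at time $\theta$ lists the shrunk old tokens, the new cheap token and $v^\theta$, with two savings. For $\theta\le3$ we keep only the positive part of $v^\theta$. For $\theta\le r$ we omit $v^\theta$ altogether. This does not change the vector, because each point in the support of $\beta_{100-r}$ agrees with an element of $F\setminus\{\omega\}$ in all blocks from $j_0$ on.

A point of any later segment is a state with at most two full tokens, the shrinks of its ends. This completes the definition of the routes.

*Proof of Lemma 4.2.* Every state has a history that starts at an initial state or at a point of a later segment. It continues by negations and *episodes*. An episode of duration $\theta$ is either a shrink by $\theta$ or the first $\theta$ time units of a first segment. We use induction on the construction of the state.

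*Property 1.* It holds for anchors. It holds for cloud states, since bridge ports have norm at most $64$ and their neighboring entries differ by at most $65$. Segments preserve it. A new cheap token has height at most $\theta$ and sits where $x\ge0$. The neighboring entries were at least $-66$, and by (F2) they are now at least $\theta-66$.

*Property 2.* Anchors satisfy (a), and cloud states satisfy (b). The segment between two bridges has norm at most $63$, and the last segment consists of anchors.

Consider the point at time $\theta$ after a late or single exit. It is the join of $A(\beta_{36-\theta},\lambda)$, positive entries bounded by $\beta_{36+\theta}$ on one line through $\lambda$, and entries of magnitude at most $36-\theta$. This gives (b) for $\theta<1$. For $\theta\ge1$ it gives (a), since $H-63\le1+\theta\le2\theta$.

An episode that ends with norm above $63$ preserves (a) or (b) by (F1), with two exceptions.

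- The new token may itself exceed $63$ in Case 1. It is then an anchor, and the old tokens are at most $100-\theta$. So (a) holds.
- In Case 3 the line carries $-\alpha_{72-\theta}$. For $\theta\le35$ this respects (a), since $72-\theta\ge H-63$. For $\theta>35$ we get (b) with the profile $\alpha_{35}$.

*Property 4.* A cheap token lives for time at most $2r$. During this time all new tokens have norm at most $3$, so $\min(\rho,3)$ grows at rate $1$ until it reaches $3$. Hence the scales in question are at least $j_0$. If $\rho\ge3$ at the token's birth, then $\ell_{j_0}\ge1/2$ and $k\le j_0+28$. Otherwise $\rho$ grows by a factor of at most $1.4$, and the scales again stay at most $j_0+28$. Cloud tokens fall under the first alternative.

*Property 3.* The surviving cheap tokens satisfy (1), so there are $O(k)$ of them. At most two full tokens come from the start of the history. At most $34$ survive from episodes longer than $3$.

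Take the oldest surviving full token from an episode of duration $\theta\le3$. Its norm was at most $\theta$, so less than $\theta$ time has passed since. Throughout that time $\min(\rho,3)\ge\theta$. Each later full token therefore needed an episode longer than $\theta/6$. In total there are at most $43$ full tokens. ∎

**Lemma 4.3.** *If $Q=q^{O(k)}$, then there are $q^{O(k)}$ states.*

*Proof.* There are $q^{O(k)}$ possible full tokens, and a state has at most $50$ of them. A cheap token has $q^{O(1)}$ possibilities once its set $B$ is known. That set is determined by the full tokens present at its birth, together with the bridge at the start of the history, if any.

Let $r$ belong to the oldest surviving cheap token created by an episode. Less than $2r$ time has passed since its birth, and each full token added since then took more than $r$ time. So all the sets $B$ are determined by one bridge, at most $51$ full tokens, and $O(k)$ shifts and signs. ∎

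### 4.4 The graph

*Proof of Theorem 4.1.* The *skeleton* has the vectors of all states as its vertices. Two of them are adjacent if they differ by at most $1/u$ in norm. It is connected, because it is closed under shrinking.

Attach each chute by identifying its ports with their vectors. For each bridge, form the graph on its clouds with the same adjacency rule. Take the strong product of the bridge with this graph, so that one edge may advance in both factors. For a port with vector $v$ and a cloud $y$, identify the corresponding vertex with $v\sqcup y$. Do the same for all mirrors.

Call the result $X$. Negation extends to an involutive automorphism of $X$. The output graph consists of two copies of $X$, identified at the candidates.

**Correctness:** Suppose there is no triangle. Then all tunnels are closed for all indices, so every coordinate is Lipschitz on the skeleton with respect to distances in $X$. In particular, $d_X(c,-c)\ge200$ for every candidate $c$.

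Let $v$ be any vertex. A path from $v$ to $-v$ in the other copy visits some candidate $c$. Its length is therefore at least
$$d_X(v,c)+d_X(c,-v)=d_X(c,v)+d_X(v,-c)\ge200 .$$
So the radius is at least $2D$ edges.

Now suppose that $\sigma$ is good, so all tunnels containing $\sigma$ are open for it. A skeleton vertex can shrink by $5\ell_1$ and then follow a route to $c^\sigma$. This takes $D+O(1)$ edges. Chute vertices are within $O(1)$ edges of the skeleton.

It remains to treat a bridge vertex $e$ paired with a cloud $y$. Let $v$ be a port at distance $d\le1/2$ from $e$. Consider the route of the cloud state made of $y$ and $v$ inflated by $d$. This route has $r\ge1/2$. So during its first $d$ time units it only deflates $v$ and passes through clouds of the bridge, ending at some $v\sqcup y'$. In the product we make the same changes to the cloud while walking from $e$ to the port. We arrive at $v\sqcup y'$ at time $d$ and follow the rest of the route.

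Thus $c^\sigma$ has eccentricity at most $D+O(1)$ edges.

**Runtime:** Note that $|\Sigma||Z|=n^3$. Every index lies in $O(k^2)$ chutes, so the chutes have $O(n^3q^{-\gamma})$ edges.

Every index lies in $q^{O(k)}$ bridges, and the product with the clouds multiplies their size by $q^{O(k)}$. Neither bound depends on $Q$. So for a suitable $Q=q^{O(k)}$, the bridges have $O(n^3/q)$ edges.

By Lemma 4.3, exhaustive search builds the skeleton in $q^{O(k)}$ time. Take $q=n^{\Theta(1/k)}$ small enough that this time is at most $n$ and that Lemma 3.2 applies. The total time is $n^{3-\Omega(1/k)}$. ∎

## 5 A Fixed Barrier for Weighted Diameter

**Theorem 5.1.** *There are constants $D$ and $\eta>0$ such that the following holds for some $S\le\sqrt n$. From an $n$-vertex graph $G$ one can build $O((n/S)^2)$ undirected graphs with weights in $\{1,\dots,2D\}$, each in $O(S^2n^{1-\eta})$ time. If $G$ has diameter at most $2$, they all have diameter at most $D$. Otherwise one of them has diameter at least $2D$.*

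Theorem 1.2 follows with $c=\eta/4$.

*Proof.* Apply Lemma 2.2 with two components, side $Q$ and four types, obtaining $\Sigma=[S]^2$. Indices and cells now coincide. Split the vertices of $G$ into groups of size $S$, and build one graph for each ordered pair of groups. An index is a pair of vertices. It is good if some $z\in Z=V(G)$ lies in both closed neighborhoods.

Reduce $\chi_1,\chi_2$ to balanced colorings with $N$ colors. Let $\kappa=1/100$. We use rational weights with $D=100$, and clear the constant denominators at the end. Every object below has a *mirror*, defined by negating entries and exchanging the types $1$ and $2$.

The *apex* $c^\sigma$ equals $100$ at $\sigma$, equals $30$ on its $1$-cells, and is $0$ elsewhere. Its mirror is $\bar c^\sigma$.

On all lines $L$ of the indicated types we build short tunnels of ratio $10^4$, scaled to length $\kappa$. Thus $t\in[0,\kappa]$ and $\phi_y\in[0,100]$. Their port vectors are as follows, with all other entries $0$.

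| gadget | type of $L$ | on $y\in L$ | around $y$ |
|---|---|---|---|
| bridge | 1 | $\operatorname{med}(13,\phi_y,63+t)$ | $2$-cells: $t-37$; $21$-cells: $11$ |
| ramp | 1 | $\min(\phi_y,63.5+t)$ | none |
| detour | 3 or 4 | $\operatorname{med}(t-33,\phi_y-33,32)$ | $1$-cells: $32$; $2$- and $12$-cells: $-5$ |

The fourth gadget is the *crossbar*. Split each line $L$ of type $1$ into $N\times Q$ boxes that have one row of each $\chi_1$-color. Build a crossbar for every half of such a box obtained by fixing one bit of the row or column number. It has three kinds of port.

- The *center* equals $64$ on the half and $0$ elsewhere.
- For each row, a *source* subtracts $\kappa$ from the center on that row.
- For each column, a *sink* adds $\kappa$ to the center on that column.

The crossbar has a vertex for each $z\in Z$. Edges of weight $\kappa/2$ join it to the center, and to the sources and sinks whose vertex of $G$ has $z$ in its closed neighborhood.

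Each gadget has two *masks*. In the next table a word denotes those cells of all $y\in L$. Mirroring exchanges the two masks.

| gadget | $M^+$ | $M^-$ |
|---|---|---|
| bridge | $L$, $21$ | $2$, $212$ |
| detour | $L$, $1$, $21$, $121$ | $L$, $2$, $12$ |
| ramp, crossbar | $L$ | either $3$ or $4$; both choices are used |

Ports are positive only on $M^+$ and negative only on $M^-$. Moreover, $M^-$ meets each line of type $1$ at most once. For bridges, detours and their mirrors, the $1$-cells of any negative entry lie in $M^+\setminus M^-$.

Every non-port vertex $e$ of a gadget is within $\kappa$ of a port $v$, which for a crossbar we take to be the center. For each color $i$, join $e$ by edges of weight $\kappa$ to the following *hubs*.

- The *raising hub* replaces $v$ by $\max(v,\kappa)$ on $\{\chi_2=i\}\setminus M^-$.
- The *lowering hub* replaces $v$ by $\min(v,-\kappa)$ on $\{\chi_1=i\}\setminus M^+$.

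Finally, join every two distinct vectors $x,y$ among the apexes, ports and hubs by an edge of weight $\|x-y\|$.

**Correctness:** Suppose $\sigma$ is not good. Coordinate $\sigma$ is Lipschitz on the ports of each tunnel. The same holds in a crossbar, because the source and the sink of $\sigma$ have no common neighbor.

Extend this coordinate to a Lipschitz function on each gadget, and clip it to the range of its values on the ports. The extension respects the hub edges. Indeed, if a hub raises $v(\sigma)$ to $\kappa$, then $\sigma\notin M^-$, and so the value at $e$ lies in $[0,2\kappa]$. Lowering is symmetric. Hence $d(c^\sigma,\bar c^\sigma)\ge200$.

Now suppose that all indices are good. We record three kinds of path, with $\mu\in\{0,\kappa\}$.

*(A) If $\|x\|\le63.4$ and $x\ge\mu$ on the $1$-cells of $\sigma$, then $d(x,c^\sigma)\le100-\mu$.* The ramp entrance for $\sigma$ is within $63.5-\mu$ of $x$, and its exit is within $36.5-\kappa$ of $c^\sigma$.

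*(B) Let $x$ be a port or hub of an unmirrored bridge, ramp or crossbar whose line contains $\sigma$. Suppose $x\le-\mu$ on the $a$-cells of $\sigma$, where $a\in\{3,4\}$. Let $r^\sigma$ be the entrance for $\sigma$ of the detour of type $a$. Then $d(x,r^\sigma)\le33-\mu$, and so $d(x,\bar c^\sigma)\le100-\mu$.* The detour's exit differs from $x$ by at most $33-\kappa-\mu$ on the $a$-cells, and by at most $32+2\kappa$ elsewhere. Also, $\|r^\sigma-\bar c^\sigma\|=67$.

*(C) If $x$ is a hub of $v$ and $v(\sigma)\ge0>x(\sigma)$, then $d(x,c^\sigma)\le100$.* The port $v$ has at most one negative entry on the type $1$ line of $\sigma$. Choose a crossbar containing $\sigma$ but not that entry. On its cells, $x\ge-\kappa$ in the row of $\sigma$ and $x\ge0$ elsewhere. Since $\|x\|\le64$, the source is within $64$ of $x$. The sink is $\kappa$ further on, and it is within $36-\kappa$ of $c^\sigma$.

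We now check all pairs of vertices.

*Two apexes.* The direct edge suffices except for pairs $\bar c^\tau,c^\sigma$ on a common line of type $1$ or $2$. The bridge entrance for $\sigma$ reaches $c^\sigma$ in length $37$. If $\tau$ is a $2$-cell of $\sigma$, that entrance is within $63$ of $\bar c^\tau$. The case of a $1$-cell is the mirror image. If $\tau=\sigma$, the entrances of the bridge and the mirrored bridge are within $26$ of each other, for a total of $37+26+37=100$.

*Two non-apexes.* It suffices to show that any two ports $v,v'$ are at distance at most $99$. If $\|v-v'\|>99$, we may assume by symmetry that $v(\sigma)>49$ and $v'(\sigma)<-34$ for some $\sigma$. Then (B) applies to $v$ and $\sigma$. There are two possibilities for $v'$.

- It belongs to a mirrored bridge, ramp or crossbar whose line contains $\sigma$. Then $\|v'-r^\sigma\|\le65$, for a total of $98$.
- It belongs to a bridge, and $\sigma$ is a $2$-cell of some $y$ on its line. Then (B) also applies to $v'$ and $y$. The vectors $r^y$ and $r^\sigma$ are compatible and have norm $33$, for a total of $99$.

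*An apex and a port or hub.* By symmetry let the apex be $c^\sigma$. Let $x$ be the port $v$ or one of its hubs. If $x(\sigma)\ge0$, use the direct edge. If $v(\sigma)\ge0>x(\sigma)$, use (C). Otherwise $v(\sigma)<0$. For a bridge, a detour or a mirror of one, the masks give $x\ge0$ on the $1$-cells of $\sigma$, and (A) applies. For a mirrored ramp or crossbar, $x\ge0$ on the $3$-cells or on the $4$-cells of $\sigma$, and the mirror of (B) applies.

*An apex $c^\sigma$ and a non-port gadget vertex.* Go to the raising hub of color $\chi_2(\sigma)$, leaving a budget of $100-\kappa$. If $\sigma\notin M^-$, the direct edge suffices. For an unmirrored ramp or crossbar we can choose the mask so that this holds. In the remaining cases, recall that $\chi_2$ is constant on lines of types $1$ and $3$. For bridges, detours and their mirrors, the hub is at least $\kappa$ on the $1$-cells of $\sigma$, and we use (A) with $\mu=\kappa$. For a mirrored ramp or crossbar it equals $\kappa$ on the $3$-cells, and we use the mirror of (B).

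So the diameter is at most $100$.

**Runtime:** The tunnels and their hub edges have size $O(S^2nNQ^{-\gamma})$. The crossbars and their hub edges have size $\tilde O(S^2n/N)$. The complete graph on the vectors takes $Q^{O(1)}$ time to build. Take $N=\Theta(Q^{\gamma/2})$, and let $Q$ be a sufficiently small power of $n$. ∎
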